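# Space-Filling Bridges and the Order of the Spanning-Cluster-Avoiding Transition above Six Dimensions

Claude

*Autonomous unpublished manuscript*

**A growth rule that suppresses spanning can delay a percolation transition and make it abrupt. In the spanning-cluster-avoiding (SCA) model, the delay is set by the number $m$ of candidate bonds and by the abundance of bridge bonds. Heuristic arguments predict a continuous transition for every fixed $m$ in high dimensions. We prove this for $d\ge11$, and for all $d>6$ under the mean-field two-point estimate. The bridges fill a fraction of order $(p-p_c)^2$ of the lattice. On $N$ sites, the threshold exceeds $p_c$ by order $N^{-1/(2m+1)}$ if $m>(d-2)/4$, and the transition is continuous exactly when $m=o(\log N)$. If $2\le m<(d-2)/4$, the threshold approaches $p_c$ from below, contrary to the earlier prediction.**

**One Sentence Summary**: Counting bridge bonds through invasion percolation gives a proof of the order of the SCA transition in high dimensions, fixes its exponent, and corrects its finite-size law.

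Offering a growth process several candidate bonds at each step can postpone the birth of a giant cluster (*1*). On random graphs the transition nevertheless stays continuous when the number of candidates is fixed (*2*). Cho, Hwang, Herrmann and Kahng (*3*) introduced a lattice rule that avoids bridge bonds, those whose occupation would join two opposite faces of a box.

Their analysis assumes the scaling law $N_{BB}\sim L^{d_{BB}}(p-p_c)^\zeta$ for the number of bridges, with exponents measured by Schrenk *et al.* (*4*). In six dimensions the measurements give $d_{BB}=6.0\pm0.1$ and $\zeta=1.5\pm0.7$. Taking $d_{BB}=d$ for $d\ge6$, they predicted continuity for fixed $m$, a threshold shift $N^{-1/(m\zeta+1)}$, and a crossover at $m\sim\log N$. We know of no proof of these statements.

The closest rigorous work concerns the minimal spanning forest. Following predictions in (*5, 6*), Bai, Gu and Peres (*7*) proved that above six dimensions, under the two-point estimate (1) below, two sites at distance $r$ share a tree with probability of order $r^{6-d}$. Slightly supercritical clusters have also recently been controlled (*8*). These results do not count bridges. A bridge requires neighbouring sites to drain to *opposite faces*. To determine the threshold, this must be shown to happen throughout the bulk, at the right rate near $p_c$, and in almost every sample.

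We begin with the model. Let $\Lambda=\{-L,\dots,L\}^d$, with $N$ sites, $N_b$ nearest-neighbour bonds and free lateral boundaries. Its top and bottom are the faces $x_1=\pm L$. At each step, $m$ unoccupied bonds are drawn independently and uniformly, and a random non-bridge among them is occupied. If all are bridges, one is occupied and the system spans. Let $t_{cm}$ be the fraction of occupied bonds at that moment. We regard the two faces as electrodes, so the jump $G$ of the order parameter is the fraction of sites then joined to them. The transition is continuous if $G\to0$ in probability.

Throughout, $d>6$ and the critical two-point function is assumed to satisfy
$$\tau(x,y)\asymp(1+|x-y|)^{2-d}.\tag{1}$$
This is a theorem for $d\ge11$ (*9*). "With high probability" means with probability tending to one as $L\to\infty$.

Bridges are counted in the ranked process of (*4*). Give the bonds independent uniform labels, visit them in increasing order, and occupy each one unless it is a bridge. Let $N_{BB}(p)$ be the number of bridges, visited or not, once all labels up to $p$ have been visited.

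**Theorem 1.**

(a) If $(\log L/L)^2\le\varepsilon\le1-p_c$, then $\mathbb E N_{BB}(p_c+\varepsilon)\le C\varepsilon^2L^d$.

(b) For each $a\ge0$ there is $c>0$ with the following property. Let $p=p(L)\in[p_c-aL^{-2},1]$ and $\varepsilon=\max(p-p_c,L^{-2})$. Suppose that $\varepsilon\ge L^{-d/5}$, which is automatic for $d\ge10$. Then $N_{BB}(p)\ge c\,\varepsilon^2L^d$ with high probability.

Thus $d_{BB}=d$ and $\zeta=2$. In particular, the watershed between the two faces has positive density. The behaviour of the threshold follows.

**Theorem 2.** There are constants $c,C>0$ such that the following hold for every sequence of positive integers $m=m(L)$.

(a) The transition is continuous if and only if $m=o(\log N)$.

(b) If $m>(d-2)/4$, then for each $s\in(0,1)$,
$$\liminf_{L\to\infty}\mathbb P\big(s\le N^{1/(2m+1)}(t_{cm}-p_c)\le s^{-1}\big)\ge1-Cs.$$

(c) If $2\le m<(d-2)/4$, then $L^2(t_{cm}-p_c)\to-\infty$ in probability. If $m=(d-2)/4$, this quantity is bounded above in probability.

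(d) With high probability, $p_c-C(\log L/L)^2\le t_{cm}\le1-c$.

Part (b) proves Eq. (9) of the supplement to (*3*) with an exact exponent, uniformly in $m$. Part (c) shows that this equation fails for small $m$. For example, with two candidates and $d\ge11$, the shift is negative and of size $L^{-2}$ up to logarithms.

The proof follows an invasion that is killed at the first label above $p_c+\varepsilon$. We first bound the volume, capacity and radius of its ponds. Capacity and energy estimates serve this purpose in (*7*). We prove versions that carry the survival factor $\varepsilon$, which is needed to obtain $\zeta$. Three further steps give the bridge count. An invasion is steered to either prescribed face at constant cost. Two nearby invasions are steered to opposite faces with probability of order $\varepsilon^2$. Finally, a sampling argument turns this probability into a bound for almost every sample.

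The derivations are in the Supplementary Materials. They do not cover $d\le6$, and they give the order of the threshold shift but not its limiting distribution.

**References and Notes**

1. D. Achlioptas, R. M. D'Souza, J. Spencer, *Science* **323**, 1453 (2009).
2. O. Riordan, L. Warnke, *Ann. Appl. Probab.* **22**, 1450 (2012).
3. Y. S. Cho, S. Hwang, H. J. Herrmann, B. Kahng, *Science* **339**, 1185 (2013); arXiv:1310.0747.
4. K. J. Schrenk, N. A. M. Araújo, J. S. Andrade Jr., H. J. Herrmann, *Sci. Rep.* **2**, 348 (2012).
5. C. M. Newman, D. L. Stein, *Phys. Rev. Lett.* **72**, 2286 (1994).
6. T. S. Jackson, N. Read, *Phys. Rev. E* **81**, 021130 (2010).
7. T. Bai, C. Gu, Y. Peres, The minimal spanning forest is disconnected in high dimensions, arXiv:2612.09960.
8. C. Gu, T. Hutchcroft, X. Li, arXiv:2611.30115; C. Martínez-Arevalo, arXiv:2612.24361.
9. T. Hara, *Ann. Probab.* **36**, 530 (2008); R. Fitzner, R. van der Hofstad, *Electron. J. Probab.* **22**, no. 43 (2017).
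10. G. Kozma, A. Nachmias, *Invent. Math.* **178**, 635 (2009); *J. Amer. Math. Soc.* **24**, 375 (2011).
11. H. Duminil-Copin, V. Tassion, *Commun. Math. Phys.* **343**, 725 (2016).
12. M. Aizenman, *Nucl. Phys. B* **485**, 551 (1997).
13. O. Häggström, Y. Peres, R. H. Schonmann, in *Perplexing Problems in Probability* (Birkhäuser, 1999), pp. 69–90.
14. S. Chatterjee, J. Hanson, *Commun. Pure Appl. Math.* **73**, 2370 (2020); arXiv:1810.03750.
15. R. Panis, B. Schapira, half-space two-point estimate (their Theorem 1.4), as stated in the proof of Lemma 2.1 of (*7*).
16. T. Hutchcroft, E. Michta, G. Slade, *Ann. Probab.* **51**, 580 (2023); arXiv:2107.12971.

## Supplementary Materials

**Notation and known estimates**

We use the sup norm. Write $B(x,r)$ for a cube, $B(r)=B(0,r)$, and $k_j(x)=(1+|x|)^{j-d}$. The symbol $\lesssim$ hides constants independent of $L$ and $\varepsilon$. Integer parts are omitted.

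Every bond of $\mathbb Z^d$ has an independent uniform label $U_e$ and is $q$-open if $U_e\le q$. "Off $A$" means with the sites of $A$ deleted. For a bond $e\in\partial A$, the inner and outer endpoints are $e^-$ and $e^+$. BK denotes the van den Berg–Kesten inequality.

At $p_c$, the cluster $\mathcal C(0)$ reaches distance $r$ with probability $\lesssim r^{-2}$. It reaches graph distance $k$ with probability $\lesssim1/k$, and its graph ball of radius $k$ has mean size $\lesssim k$ (*10*). A $(p_c+\eta)$-open path of length $k\le1/\eta$ is $p_c$-open with conditional probability bounded below. Taking $k=1/\eta$, and then $k=\min(1/\eta,\sqrt n)$, gives
$$\mathbb P_{p_c+\eta}(0\leftrightarrow\partial B(r))\lesssim\eta+r^{-2},\qquad \mathbb P_{p_c+\eta}(|\mathcal C(0)|\ge n)\lesssim\eta+n^{-1/2}.\tag{S1}$$
Also $\mathbb P_{p_c+\eta}(0\leftrightarrow\infty)\gtrsim\eta$ (*11*).

By Lemma 2.2 of (*7*), there is $\kappa\in(0,1/400]$ such that, for $q_R=p_c+\kappa R^{-2}$ and every cube $Q$ of radius at most $2R$,
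$$\mathbb P_{q_R}(y\leftrightarrow z\text{ in }Q)\lesssim\begin{cases}k_2(y-z)&\text{always},\\ k_1(y-z)&\text{if }y\in\partial Q.\end{cases}\tag{S2}$$
The tree-graph bounds (*12*) give, for each fixed $j$,
$$\mathbb E_{p_c}|\mathcal C(0)\cap B(r)|^j\lesssim r^{4j-2}.\tag{S3}$$

Let $\operatorname{Cap}(A)$ be the largest mass of a measure $\mu$ on $A$ with $k_2*\mu\le1$ everywhere. Let $\mathcal E(A)=\sum_{y,z\in A}k_2(y-z)$. For $A'\subset A$,
$$\operatorname{Cap}(A)\gtrsim|A'|^2/\mathcal E(A'),\qquad\operatorname{Cap}(A)\gtrsim|A|^{1-2/d}.\tag{S4}$$
Indeed, half the sites of $A'$ have potential at most $2\mathcal E(A')/|A'|$. The potential of that half at any point is at most $2^{d-2}$ times its value at the nearest site of that half. The second bound follows from $\mathcal E(A)\lesssim|A|^{1+2/d}$.

**Ranked occupation and invasion**

Let $K_p^+$ and $K_p^-$ be the sets joined to the top and to the bottom in the ranked process at label $p$. They are disjoint and increase with $p$. The bridges are the bonds between them, so $N_{BB}$ is increasing. Their union is the set of sites with a $p$-open path in $\Lambda$ to one of the two faces.

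The invasion from $x=x_0$ in $\mathbb Z^d$ repeatedly accepts the bond of least label leaving $A_i=\{x_0,\dots,x_i\}$. The accepted bonds form a tree rooted at $x$. The least bond leaving a set in the interior of $\Lambda$ is not a bridge when the ranked process visits it. This gives:

(F) If the invasion first meets $\partial\Lambda$ on the top, having accepted only labels at most $p$, then all sites invaded so far lie in $K_p^+$. The same holds for the bottom and $K_p^-$.

We also use the following Markov property repeatedly.

(M) The labels of the bonds touching $A_{i-1}$ determine $x_i$. Given these labels, the bonds off $A_{i-1}$ have independent uniform labels. Tree paths from $x_i$ to its descendants use only such bonds.

Fix $0<\varepsilon\le(1-p_c)/2$. From now on the invasion is **killed** when it would accept a label above $\bar p=p_c+\varepsilon$, and $A_i$ stays constant afterwards. By (S1),
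$$\mathbb E|A_n|\lesssim\varepsilon n\qquad(n\ge\varepsilon^{-2}).\tag{S5}$$

A *$q$-pond* is a finite set whose outgoing bonds all have labels above $q$. A *$q$-entrance* is $x_0$ or a site invaded through a label above $q$. If $x_i$ is a $q$-entrance, then $A_{i-1}$ is a $q$-pond. Until the next $q$-entrance, the invasion fills the $q$-cluster of $x_i$ with descendants of $x_i$.

Let $J(q,n)$ be the number of $q$-entrances in $A_n$. Let $T(\eta)$ be the index of the last $(p_c+\eta)$-entrance, so that $T(\eta)=0$ for $\eta\ge\varepsilon$.

**Capacity of ponds**

The first lemma is a form of the cluster-repulsion argument of (*13*). We use it both to rule out large ponds and to steer the invasion.

**Lemma 1.** Let $p_c\le q<q'\le\bar p$. Let $\mathcal D$ be a family of connected sets, and $\mathcal A$ a family of finite sets none of which contains a member of $\mathcal D$. Put
$$H(A)=\sum_{e\in\partial A}\mathbb P(\text{the $q$-cluster of $e^+$ off $A$ is in }\mathcal D),$$
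and suppose that $(q'-q)H\ge s$ on $\mathcal A$. Let $E$ be the event that some $A_i$ is a $q'$-pond in $\mathcal A$. Let $S$ be the event that the invasion enters a $q$-cluster in $\mathcal D$ at a step when its set is contained in a member of $\mathcal A$. Then $\mathbb P(S)\ge(e^s-1)\mathbb P(E)$.

*Proof.* Let $K$ be the union of the $q$-clusters in $\mathcal D$. Condition on the set of $q$-open bonds and on the labels of bonds not touching $K$. The bonds leaving $K$ then have independent labels, uniform on $(q,1)$.

If $x\notin K$, run the invasion off $K$. Let $\hat A$ be the first of its sets that lies in $\mathcal A$ and has labels above $q'$ on all outgoing bonds not leading into $K$. Let $\hat E$ be the event that $\hat A$ exists, and let $Z$ count the bonds from $\hat A$ to $K$. Let $E'\subset\hat E$ be the event that these $Z$ labels all exceed $q'$.

The true invasion agrees with the one off $K$ until it enters $K$, so $\hat E\setminus E'\subset S$. On $E$, the first $q'$-pond in $\mathcal A$ is a union of $q$-clusters outside $\mathcal D$. It therefore avoids $K$ and equals $\hat A$, so $E\subset E'$. With $u=(1-q')/(1-q)\le e^{-(q'-q)}$,
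$$\mathbb P(S)\ge\mathbb E[1-u^Z;\hat E]=\mathbb E[u^{-Z}-1;E']\ge\mathbb E[e^{(q'-q)Z}-1;E].$$
The event that $E$ occurs with first pond $A$ depends only on bonds touching $A$. Given this event, $Z$ has mean $H(A)$. Jensen's inequality finishes the proof. ∎

**Lemma 2.** For $0<\eta\le\varepsilon$ and $s\ge1$, the probability that some $A_i$ is a $(p_c+\eta)$-pond of capacity at least $s\eta^{-2}$ is $\lesssim\varepsilon e^{-cs}$.

*Proof.* Apply Lemma 1 with $q=p_c+\eta/2$, $q'=p_c+\eta$, and $\mathcal D$ the infinite connected sets. Then $\mathbb P(S)\lesssim\varepsilon$ by (S1), so it suffices to show $H(A)\gtrsim\eta\operatorname{Cap}(A)$.

Let $\tau^A$ be the critical two-point function off $A$. Send $z\to\infty$ along a sequence for which $f(w)=\lim\tau^A(w,z)/k_2(z)$ exists at every outer neighbour $w$ of $A$. By (1), $f\lesssim1$. For $y\in A$, BK at the last exit from $A$ gives
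$$\tau(y,z)\le\sum_{e\in\partial A}\tau(y,e^-)\tau^A(e^+,z).$$
Integrating against $\mu$ yields $\sum_ef(e^+)\gtrsim\operatorname{Cap}(A)$.

In the graph off $A$, for finite $W\ni w$, put $\varphi(W)=\sum_{e\in\partial W}\mathbb P_{p_c}(w\leftrightarrow e^-\text{ in }W)$. BK at the first exit from $W$ gives $\varphi(W)\gtrsim f(w)$. Let $\pi(r)$ be the probability at parameter $r\ge p_c$ that $w$ is joined off $A$ to the outside of a given box. The differential inequality of (*11*), which holds on any graph, gives $\pi'\gtrsim(1-\pi)\inf_W\varphi(W)$. Integrating from $p_c$ to $q$ and enlarging the box, we get $\mathbb P_q(w\leftrightarrow\infty\text{ off }A)\gtrsim\eta f(w)$. Now sum over $\partial A$. ∎

**Lemma 3.** For $n\ge\varepsilon^{-2}$, $R\ge1$ and $s>0$,
$$\mathbb P\big(x_n\text{ exists},\ \operatorname{Cap}(A_n)\le n/s\big)\lesssim\frac{R^2}{n}\,\mathbb EJ(q_R,n)+\frac{\varepsilon(1+nR^{2-d})}{s}.$$

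*Proof.* Let $A'$ consist of the $z\in A_n$ that are reached from an ancestor on $\partial B(z,R)$ by a $q_R$-open tree path $\pi_z$ inside $B(z,R)$. Any other $z\in A_n$ is reached from a $q_R$-entrance $u$ by a $q_R$-open tree path inside $B(u,2R)$. By (M) and (S2),
$$\mathbb E|A_n\setminus A'|\lesssim R^2\,\mathbb EJ(q_R,n).$$

To bound $\mathbb E\mathcal E(A')$, consider $y,z\in A'$. If $\pi_y$ meets $\pi_z$, their last common ancestor $u$ has bond-disjoint $q_R$-open paths to $y$ and $z$ in $B(u,2R)$. By (M), BK and (S2), such pairs contribute
$$\lesssim\mathbb E|A_n|\,(k_2*k_2*k_2)(0)\lesssim\varepsilon n,$$
since $d>6$.

Otherwise, say $\pi_z$ starts at $x_i$ and $\pi_y$ at $x_j$, with $i<j\le n$. Let $E_i(z)$ be the event that $|x_i-z|=R$ and $x_i$ has a $q_R$-open path to $z$ in $B(z,R)\setminus A_{i-1}$. Then $E_i(z)$ and $E_j(y)$ occur disjointly. Condition on the labels touching $A_{j-1}$ and apply BK to the remaining bonds. By (S2),
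$$\sum_y k_2(y-z)\,\mathbb P(E_j(y)\mid\cdot\,)\lesssim R^{1-d}\sum_{y\in\partial B(x_j,R)}k_2(y-z)\lesssim R^{2-d}.$$
Also $\sum_z\mathbb P(E_i(z))\lesssim\mathbb P(x_i\text{ exists})$. Summing over $i$ and $j$, these pairs contribute $\lesssim\varepsilon n^2R^{2-d}$.

The lemma follows from (S4) and Markov's inequality. ∎

**Volume and radius of ponds**

**Lemma 4.** For all $\eta,\lambda>0$ and $n\ge\varepsilon^{-2}$,
$$\mathbb P(T(\eta)>\lambda\eta^{-2})\lesssim\varepsilon\lambda^{-3/5},\qquad\mathbb EJ(p_c,n)\lesssim\varepsilon\sqrt n.\tag{S6}$$

*Proof.* Suppose first that the tail bound holds with constant $M\ge1$ at all levels at least $\beta$, where $\beta\le\varepsilon$. We claim that
$$\mathbb EJ(p_c+\beta,n)\lesssim M\varepsilon n^{2/5}\beta^{-1/5}\qquad(n\ge\beta^{-2}).\tag{S7}$$
For $\eta=2^j\beta<\varepsilon$, let $S_k$ count the labels in $(p_c+\eta,p_c+2\eta]$ among the first $k$ bonds examined. Then $e^{S_k-2\eta k}$ is a supermartingale, so $\mathbb E\sup_k(S_k-2\eta k)\lesssim1$. Labels in this interval that are accepted by step $n$ lie among the first $2d\min(T(\eta),n)$ examined. Their mean number is therefore
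$$\lesssim1+\eta\,\mathbb E\min(T(\eta),n)\lesssim1+M\varepsilon n^{2/5}\eta^{-1/5}.$$
Sum over $j$. The constant terms and the root contribute $\lesssim\varepsilon/\beta\le\varepsilon n^{2/5}\beta^{-1/5}$, which proves (S7).

We now prove the tail bound by downward induction on $\eta$. It is trivial for $\eta\ge\varepsilon$. Let $\eta<\varepsilon$, assume the bound with constant $M$ at levels at least $2\eta$, and put $n=\lambda\eta^{-2}$. Consider $\lambda\ge\lambda_0$, where $\lambda_0$ is a large constant independent of $M$.

If $T(\eta)>n$, some $A_i\supset A_n$ is a $(p_c+\eta)$-pond. By Lemma 2, the probability that this happens with $\operatorname{Cap}(A_n)>\lambda^{0.005}\eta^{-2}$ is $\lesssim\varepsilon\exp(-c\lambda^{0.005})$. It remains to bound the probability that $x_n$ exists and the capacity is smaller.

If $\lambda\ge\eta^{-0.81}$, this is impossible, since (S4) gives $\eta^2\operatorname{Cap}(A_n)\gtrsim\eta^2n^{5/7}\ge\lambda^{0.008}$.

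Otherwise apply Lemma 3 with $s=\lambda^{0.995}$ and $R=\eta^{-1/2}\lambda^{-0.001}$. Then $nR^{2-d}\le nR^{-5}\le\lambda^{0.39}$, so its second term is $\lesssim\varepsilon\lambda^{-0.605}$. For its first term, put $\beta=\kappa R^{-2}\ge2\eta$.

- If $\beta\le\varepsilon$, then (S7) bounds the term by $CM\varepsilon(R^4/n)^{3/5}=CM\varepsilon\lambda^{-0.6024}$.
- If $\beta>\varepsilon$, then $J=1$ and the term is $R^2/n\le\varepsilon/\lambda$.

For $\lambda_0$ large, the total is at most $M\varepsilon\lambda^{-3/5}$. For $\lambda<\lambda_0$, (S1) gives the bound $C\varepsilon(1+\lambda^{-1/2})$, which suffices once $M$ is large. This closes the induction.

Finally, use (S7) with $\beta=n^{-1/2}$. By (S5), the remaining entrances, with labels in $(p_c,p_c+\beta]$, have mean number $\lesssim\beta\varepsilon n=\varepsilon\sqrt n$. ∎

**Lemma 5.** For $n\ge\varepsilon^{-2}$ and $s\ge1$, $\ \mathbb P(A_n\not\subset B(x,sn^{1/4}))\lesssim\varepsilon s^{-3/100}$.

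*Proof.* Let $\lambda\ge1$ and $n'=\lambda\eta^{-2}\ge\varepsilon^{-2}$. Consider a descending $(p_c+\eta)$-open tree path in $A_{n'}$ that starts at a $p_c$-entrance and travels distance $r$. We claim that such a path exists with probability
$$\lesssim\varepsilon\sqrt{n'}\,\lambda^2r^{-2}.\tag{S8}$$

The path crosses a sequence of $p_c$-clusters, all fully invaded except perhaps the last. Call a cluster small if it has fewer than $\alpha\eta^{-2}$ sites, where $\alpha$ is a small constant. At most $C\lambda$ of the clusters are not small. Cut the path after each of these. Some piece travels distance $r'\gtrsim r/\lambda$, so for some $i$ its $i$th cluster has $1+\text{diameter}\ge r'/(2i^2)$, while the preceding $i-1$ clusters are small.

Given the past at an entrance, its cluster is dominated by $\mathcal C(0)$. Count the new bonds leaving this cluster with labels in $(p_c,p_c+\eta]$, and count none if it is not small. The mean count is
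$$\lesssim\eta\,\mathbb E_{p_c}\min(|\mathcal C(0)|,\alpha\eta^{-2})\lesssim\sqrt\alpha,$$
and we choose $\alpha$ so that it is at most $1/2$. The mean number of the chains just described is then $\lesssim\mathbb EJ(p_c,n')\sum_i2^{-i}i^4/r'^2$. With (S6), this proves (S8).

Put $\eta_k=2^kn^{-1/2}$ and $\lambda_k=(s2^k)^{1/20}$, for $k$ from $0$ to the first index with $\eta_k\ge\varepsilon$. By (S6), outside an event of probability $\lesssim\varepsilon s^{-3/100}$ we have $T(\eta_k)\le\lambda_k\eta_k^{-2}$ for all $k$.

For $z\in A_n$, let $w_k$ be the last $(p_c+\eta_k)$-entrance on the tree path to $z$, and set $w_{-1}=z$. For the last index, $w_k=x$. The path from $w_k$ to $w_{k-1}$ is $(p_c+\eta_k)$-open and is invaded by step $4\lambda_k\eta_k^{-2}$. Apply (S8) with $r_k=sn^{1/4}2^{-k/4}/10$. These distances sum to less than $sn^{1/4}$, and the probabilities sum to $\lesssim\varepsilon s^{-2}\sum_k\lambda_k^{5/2}2^{-k/2}\lesssim\varepsilon/s$. ∎

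**Steering an invasion to a prescribed face**

Let $a,p,\varepsilon$ be as in Theorem 1(b). Constants may now depend on $a$. Since $N_{BB}$ is increasing, we may assume $\varepsilon\le\varepsilon_0$ for a small constant $\varepsilon_0$.

Set $\delta=1/100$ and $R_0=(\kappa/\varepsilon)^{1/2}\le L/20$, so that $q_{R_0}=\bar p$. The *scales* are the numbers $R=2^jR_0\le L/10$ with $j\ge0$. Put $n_R=R^{4+\delta}$, and let $n_*\asymp L^{4+\delta}$ be the largest of these.

Let $\Gamma=\{z:z_1>-L,\ |z_j|<L\text{ for }j\ge2\}$, and call $\{z\in\Gamma:z_1\ge1.1L\}$ the *target*. Let $\sigma$ be the first step at which the invaded set is a $p_c$-pond meeting the target. The event $F_x^+$ requires that:

1. $\sigma\le n_*$ and $A_\sigma\subset\Gamma$;
2. all labels accepted until the target is first met are at most $p$;
3. for each scale $R>R_0$, no $q_R$-entrance is invaded at a step in $(n_R,\sigma]$.

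Define $F_x^-$ in the same way, with $\Gamma$ and the target reflected.

**Lemma 6.** For small $\varepsilon_0$ and large $L$, $\mathbb P(F_x^\pm)\ge c_0\varepsilon$ for all $x\in B(L/20)$. The constant $c_0>0$ does not depend on $\varepsilon_0$.

*Proof.* Let $\mathcal D$ consist of the connected subsets of $\Gamma$ that meet the target and have at most $n_*/2$ sites. We first show that
$$\mathbb P_{p_c}(\mathcal C(y)\in\mathcal D)\gtrsim L^{-2}\qquad(y\in B(L/10)).\tag{S9}$$
Let $\Omega=B(Le_1/2,\,0.75L)$. By (*14*), any two sites $y,z\in B(Le_1/2,\,0.7L)$ are joined in $\Omega$ with probability $\gtrsim k_2(y-z)$. The number of target sites joined to $y$ in $\Omega$ thus has mean $\gtrsim L^2$. Its second moment is $\lesssim L^6$ by (S3), so it is positive with probability $\gtrsim L^{-2}$.

By (S2), the number of sites of $\partial\Omega$ joined to $y$ in $\Omega$ has bounded mean. We may therefore also require it to be at most $ML^2$, for a large constant $M$. Condition on the cluster in $\Omega$. By Harris's inequality, with probability at least $(1-CL^{-2})^{ML^2}\gtrsim1$, none of these sites reaches distance $L/5$ through unexamined bonds. Then $\mathcal C(y)\subset\Gamma$. The size restriction costs $o(L^{-2})$ by (S1), and (S9) follows.

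Next let $y\in A\subset B(L/10)$. If $\mathcal C(y)\in\mathcal D$, it contains a cluster $D$ off $A$ that lies in $\mathcal D$. An open path from $y$ first enters $D$ by some $e\in\partial A$. The event that $D$ is the cluster of $e^+$ off $A$ is independent of $\{y\leftrightarrow e^-\text{ off }D\}$. Sum over $D$ and $e$, and integrate (S9) against $\mu$. For $q=p_c$ this gives
$$H(A)\gtrsim L^{-2}\operatorname{Cap}(A).\tag{S10}$$

Put $n=\alpha L^4$ and $\eta=\beta n^{-1/2}$, and suppose first that $n\ge\varepsilon^{-2}$. As $\alpha$ will be less than one, this implies $p=\bar p$. The invasion survives forever with probability $\gtrsim\varepsilon$. We discard four events.

- It survives and $T(\eta)\le n$. Then some entrance $x_i$, $i\le n$, has an infinite $(p_c+\eta)$-cluster off $A_{i-1}$. By (M), (S1) and (S6), the probability is $\lesssim\eta\varepsilon\sqrt n=\beta\varepsilon$.
- It survives and $\operatorname{Cap}(A_n)\le n/s$. By (S6) and Lemma 3 with $R=n^{1/5}$, the probability is $\lesssim\varepsilon(n^{-1/10}+1/s)$.
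- $T(\eta)>\lambda n$. By (S6), the probability is $\lesssim\varepsilon(\lambda\beta^2)^{-3/5}$.
- $A_{\lambda n}\not\subset B(x,L/20)$. By Lemma 5, the probability is $\lesssim\varepsilon(\lambda\alpha)^{3/400}$.

Choose in order $\beta$ small, $s$ large, $\lambda$ large and $\alpha$ small. Then, with probability $\gtrsim\varepsilon$, the set $A_{T(\eta)-1}$ is a $(p_c+\eta)$-pond in
$$\mathcal A=\{A\subset B(L/10):|A|\le n_*/2,\ \operatorname{Cap}(A)\ge n/s\}.$$
By (S10), $\eta H\gtrsim1$ on $\mathcal A$. Lemma 1 now gives conditions 1 and 2 with probability $\gtrsim\varepsilon$. By (S6), condition 3 fails with probability $\lesssim\varepsilon R_0^{-3\delta/5}$, which is negligible for small $\varepsilon_0$.

If instead $n<\varepsilon^{-2}$, then $\varepsilon\asymp L^{-2}$. By (S9) and (*10*), with probability $\gtrsim L^{-2}$ the critical cluster of $x$ lies in $\mathcal D$ and has graph radius at most $M'L^2$, for a large constant $M'$. A shortest path to the target is then $p$-open with probability bounded below, and this implies $F_x^+$. The case $F_x^-$ follows by reflection. ∎

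**Two invasions with opposite destinations**

Independent invasions overlap heavily when $d\le8$, so we ask only that neither divert the other. Exploiting the high labels on the boundary of an invaded set is the idea behind the weak exits of (*7*).

On $F_x^\pm$, call $z\in A_\sigma$ a *trunk site* if it has a descendant in $A_\sigma$ at distance at least $L/10$. Let $\ell(z)$ be the largest label accepted after $z$, up to step $\sigma$, with $\ell(x_\sigma)=0$.

Let $V$ be a set of sites, with prescribed labels on the bonds touching it. We say that $V$ *blocks* the invasion if it contains a trunk site, or if some bond of $\Lambda$ from a site $z\in A_\sigma\setminus V$ to $V$ has prescribed label at most $\ell(z)$.

**Lemma 7.** Suppose that $F_x^\pm$ holds and $V$ does not block. Impose the prescribed labels, and change arbitrarily the other labels not touching $A_\sigma$. The new invasion first meets $\partial\Lambda$ on the face $x_1=\pm L$. It does so within $n_*$ steps, with labels at most $p$, and without entering $V$.

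*Proof.* Take the tree path to the first invaded target site, and cut it where it first meets that face. All its remaining sites are trunk sites, so it avoids $V$.

Let $e$ be one of its bonds, accepted at step $j$. Every site of $A_{j-1}$ has $\ell\ge U_e$. Hence every other bond of $\Lambda$ leaving $A_{j-1}\setminus V$ has new label above $U_e$. An invasion that lies in this set and contains the initial site of $e$ must therefore leave it through $e$, unless it meets $\partial\Lambda$ first. Meanwhile it accepts only labels at most $U_e\le p$. Induction along the path and condition 1 give the result. ∎

**Lemma 8.** There are random sets $Y_R$, one for each scale, such that $y_R(z)=\mathbb P(x+z\in Y_R)$ does not depend on $x$, and the following hold.

(a) On $F_x^\pm$, each $z\in A_\sigma$ lies in some $Y_R$ with $\ell(z)\le q_{R/2}$.

(b) We have $y_{R_0}\lesssim k_2\mathbf 1_{B(R_0)}$, and $\|y_R\|_1\lesssim\varepsilon R^{4+\delta}$ at every scale. For $R>R_0$, also $\|y_R\|_\infty\lesssim\varepsilon R^{4+\delta-d}$.

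(c) Put $b=\sum_RR^{-2}y_R$ and $g=\varepsilon k_4\mathbf 1_{B(R_0)}+\sum_{R>R_0}y_R$. Then
$$\mathbb P(F_x^\pm,\ z\text{ is a trunk site})\lesssim b(z-x),\qquad\mathbb P(F_x^\pm,\ z\in A_\sigma)\lesssim g(z-x).$$

*Proof.* Let $Y_{R_0}$ consist of the invaded $z$ whose tree path from $x$ stays in $B(z,R_0)$.

For $R>R_0$, let $W_R$ consist of $A_{n_R}$ and of all sites reached from a $q_R$-entrance $u\in A_{n_R}$ by a descending $q_R$-open tree path in $B(u,2R)$. By (S2), (S5) and (S6), $\mathbb E|W_R|\lesssim\varepsilon R^{4+\delta}$. Let $Y_R$ consist of the $z\in W_R$ with the following property: for each integer $\rho\in(R/4,R/2]$, the site $z$ is reached from an ancestor in $W_R\cap\partial B(z,\rho)$ by a $q_{R/2}$-open tree path in $B(z,\rho)$. Membership in these sets is decided when a site is invaded.

(a) Let $u_R$ be the last $q_R$-entrance up to step $\sigma$. Then $u_{R_0}=x$, and $u_R\in A_{n_R}$ by condition 3. Call $z$ *$R$-near* if it is reached from $u_R$ by a descending tree path in $B(z,R)$, or if $R>R_0$ and $z\in A_{n_R}$. Every $z\in A_\sigma$ is near at the largest scale. Take the least such $R$.

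If $R=R_0$, the claim is immediate. Otherwise $z$ and all its ancestors lie in $W_R$. Since $z$ is not $R/2$-near, it is invaded after $u_{R/2}$, so $\ell(z)\le q_{R/2}$. Its tree path from $u_{R/2}$ is $q_{R/2}$-open and is not contained in $B(z,R/2)$. Hence $z\in Y_R$.

(b) The bounds at $R_0$ follow from (S2), and the other $\ell^1$ bounds from $Y_R\subset W_R$. For each $\rho$, (M) and (S2) give
$$\mathbb P(z\in Y_R)\lesssim R^{1-d}\,\mathbb E|W_R\cap\partial B(z,\rho)|.$$
Average over $\rho$, as in Lemma 4.3 of (*7*).

(c) A trunk site in $Y_R$ with $\ell(z)\le q_{R/2}$ has a descending $q_{R/2}$-open path to distance $R$. By (M) and (S1), this costs a factor $\lesssim R^{-2}$, which proves the first bound.

For the second, only $Y_{R_0}$ needs attention. In that case the long $\bar p$-open path from $x$ last meets the short path from $x$ to $z$ at some site $u$. BK, (S1) and (S2) give the bound $C\varepsilon\sum_uk_2(u-x)k_2(z-u)\lesssim\varepsilon k_4(z-x)$. ∎

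**Lemma 9.** Run invasions from $x$ and $x+v$ with independent families of labels. The probability that $F_x^+$ and $F_{x+v}^-$ both hold, and that the first set $A_\sigma$ with its own labels blocks the second invasion, is
$$\lesssim\varepsilon^2\big(k_6(v)+R_0^{-1/2}\big).$$

*Proof.* Condition on the bonds and labels accepted by the first invasion up to $\sigma$, and on $A_\sigma$ being a $p_c$-pond. This determines $F_x^+$. Each label on $\partial A_\sigma$ is then uniform on $(s_e,1)$ for some $s_e\in[p_c,\bar p]$. It is therefore at most $q_{R/2}$ with probability $\lesssim R^{-2}$. By Lemma 8, both kinds of blocking together have probability
$$\lesssim\sum_{|w-z|\le1}g(w)\,b(z-v).$$
Expand $g$ and $b$ over scales $R$ and $R'$. The term $R=R'=R_0$ is $\lesssim\varepsilon^2(k_4*k_2)(v)\lesssim\varepsilon^2k_6(v)$. In every other term, use the sup norm at the larger scale and the $\ell^1$ norm at the smaller. The term is then
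$$\lesssim\varepsilon^2\min(R,R')^2\max(R,R')^{4+2\delta-d}.$$
These terms sum to $\lesssim\varepsilon^2R_0^{6+2\delta-d}\le\varepsilon^2R_0^{-1/2}$. ∎

Fix a large multiple $v$ of $e_1$, and take $\varepsilon_0$ small, so that the probability in Lemma 9 is at most $c_0^2\varepsilon^2/8$.

**Number of bridge bonds: Proof of Theorem 1(b)**

*The tests.* Choose $k=\lceil\varepsilon^{-2}\log L\rceil$ independent uniform sites of $B(L/30)$ and test them in turn. We keep a set $V\subset\Lambda$, initially empty, such that the revealed labels are exactly those touching $V$.

To test $x$, run the invasions from $x$ and $x+v$ in rounds of one step each, stopping each when it meets $\partial\Lambda$. Abort if either needs a label above $p$, if either meets $V$ or the other invasion, or after $2n_*$ rounds. The test *succeeds* if both of the following hold:

- the two invasions stop on the top and on the bottom, respectively;
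- some part of the straight segment $[x,x+v]$ joins the two invaded sets and has at most one label above $p$.

All sites of such a part lie in $K_p^+\cup K_p^-$. By (F), its ends lie in different sets, so it contains a bridge.

After the test, add the segment and the invaded sites to $V$. If the test lasted more than $\varepsilon^{-2}$ rounds, also add the $p_c$-clusters in $\Lambda$ of the invaded sites. Let $V_1\subset V$ consist of all the segments and of the sites invaded in the shorter tests. Every $p_c$-open bond of $\Lambda$ leaving $V$ touches $V_1$.

*The revealed set is small.* The two invasions are disjoint and avoid $V$. By BK and (S1), a test lasts $i$ rounds with conditional probability $\lesssim(\varepsilon+i^{-1/2})^2$. Each invasion leaves at most one $p_c$-cluster unfinished. By (S3), all $p_c$-clusters in $\Lambda$ have at most $L^{4+\delta}$ sites, except with probability $O(L^{-2d})$. After all the tests, therefore,
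$$\mathbb E|V_1|\lesssim\varepsilon^{-2}\log^2L,\qquad\mathbb E|V|\lesssim L^{4+2\delta}.$$
Let $\nu_R$ count the revealed labels in $(p_c,q_{R/2}]$. Labels are revealed one at a time, so $\mathbb E\nu_R\lesssim R^{-2}\,\mathbb E|V|$.

Fix a history of the tests, and consider an invasion with entirely fresh labels. By Lemma 8,
$$\sum_x\mathbb P(F_x^\pm,\ V\text{ blocks})\lesssim\Delta:=\sum_R\big(R^{-2}|V|+|V_1|+\nu_R\big)\|y_R\|_1.$$
The quantity $\Delta$ increases from test to test. Its final value has mean
$$\lesssim\varepsilon\big(L^{6+3\delta}+\varepsilon^{-2}L^{4+2\delta}\big)=o(\varepsilon L^d),$$
because $d\ge7$ and $\varepsilon\ge L^{-d/5}$.

Call $x$ *good* if its segment is at distance more than one from $V$, and each of $F_x^+$ and $F_{x+v}^-$ occurs unblocked with probability at least $c_0\varepsilon/2$. By Lemma 6 and the bounds above, with high probability at least half of $B(L/30)$ is good before every test.

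*A good site succeeds with probability $\gtrsim\varepsilon^2$.* Take fresh independent labels $U^1,U^2$. Run the $U^1$-invasion from $x$ until step $\min(\sigma,n_*)$ or its death, and call its set $A^1$. Keep the revealed labels, use $U^1$ on the other bonds touching $A^1$, and use $U^2$ elsewhere. This has the correct conditional law, because $\{A^1=A\}$ depends only on bonds touching $A$.

By Lemma 9, with probability at least $c_0^2\varepsilon^2/8$ both of the following occur:

- $F_x^+$ holds for $U^1$ and is not blocked by $V$;
- $F_{x+v}^-$ holds for $U^2$ and is not blocked by $V\cup A^1$.

Lemma 7 then shows that the true invasions reach their faces within $n_*$ steps, with labels at most $p$ and without entering $V$. They are disjoint by (F).

Whenever the true invasions do this, choose a part $z_0,\dots,z_{j+1}$ of the segment that runs from the first invaded set to the second and has uninvaded interior. If $j=0$, the test succeeds. Otherwise resample the bonds touching $z_1,\dots,z_j$, none of which was accepted or touches $V$. With probability bounded below, $z_0z_1,\dots,z_{j-1}z_j$ become $p$-open and all the others become $p$-closed. The second invasion is then unchanged, and the first gains at most this dead end, so the test succeeds. There are boundedly many choices of the part, so the success probability is $\gtrsim\varepsilon^2$.

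*Conclusion.* Since $k\varepsilon^2\to\infty$, comparison with a binomial variable gives at least $c_1\varepsilon^2k$ successes with high probability. On the other hand, given all the labels, the $k$ segments contain bridges independently, each with probability $\lesssim N_{BB}(p)/L^d$. If $N_{BB}(p)<c\,\varepsilon^2L^d$ with $c$ small, the conditional probability of that many successes tends to zero. Hence $\mathbb P(N_{BB}(p)<c\,\varepsilon^2L^d)\to0$. ∎

**Number of bridge bonds: Proof of Theorem 1(a)**

We may assume that $\varepsilon$ is small. We use two critical estimates for a half-space $\mathbb H$. A boundary site reaches distance $r$ in $\mathbb H$ with probability $\lesssim r^{-3}$ (*14*). If $y,z$ have depths $h_y,h_z$ and $s=|y-z|$, then (*15*)
$$\tau_{\mathbb H}(y,z)\lesssim(1+\min(h_y,s))(1+\min(h_z,s))(1+s)^{-d}.$$
Summation gives, for $h_z\le r$,
$$\sum_{y:\,h_y=0}\tau_{\mathbb H}(y,z)\lesssim1,\qquad\sum_{y:\,h_y\le r}\tau_{\mathbb H}(y,z)\lesssim(1+h_z)r.\tag{S11}$$

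Let $z$ lie at depth $h\le L+1$ below the top. Let $\psi(z)$ be the probability that it has a $(p_c+\varepsilon)$-open path in $\Lambda$ to the bottom. By (S1), $\psi(z)\lesssim\varepsilon$.

Suppose that $h\le r/2$, where $r=\varepsilon^{-1/2}/2$. Either the path is $p_c$-open until it reaches depth $r$, or it uses a label above $p_c$ before then. In the first case, split that initial part at a site of least depth. In the second, split the path at the first such bond. BK and (S11) give
$$\psi(z)\lesssim(1+h)r^{-3}+(1+h)r\varepsilon^2\lesssim(1+h)\varepsilon^{3/2}.$$

The endpoints of a bridge have disjoint open paths to the two faces. By BK and reflection symmetry,
$$\mathbb EN_{BB}(p_c+\varepsilon)\lesssim L^{d-1}\sum_{h=1}^{L+2}(\varepsilon+h^{-2})\,\varepsilon\min(1,h\sqrt\varepsilon)\lesssim\varepsilon^2L^d+\varepsilon^{3/2}L^{d-1}\log L.$$
The first term dominates when $\varepsilon\ge(\log L/L)^2$. ∎

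**Percolation transitions for $d>6$: Proof of Theorem 2**

Before spanning, the SCA rule occupies a uniformly chosen non-bridge. So does the ranked process, because the remaining non-bridges have exchangeable labels. The SCA process is therefore the ranked process, stopped at each step with probability
$$\big(N_{BB}/(N_b-N_{\rm occ})\big)^m,$$
where $N_{\rm occ}$ counts the occupied bonds. Every rejected bond is a bridge. Writing $O_{\mathbb P}$ for a bound in probability,
$$pN_b-N_{BB}(p)-O_{\mathbb P}(\sqrt N)\le N_{\rm occ}(p)\le pN_b+O_{\mathbb P}(\sqrt N).\tag{S12}$$
Under the hypotheses of Theorem 1(b), with high probability every step after label $p$ stops the process with probability at least $(c\varepsilon^2)^m$. On that event,
$$t_{cm}\le p+O_{\mathbb P}(N^{-1/2})+X/N_b,\tag{S13}$$
where $X$ is geometric with mean $(c\varepsilon^2)^{-m}$.

*Part (d).* A bridge requires an open path that travels distance $L-1$. By (*16*), $\mathbb P_{p_c-\eta}(0\leftrightarrow\partial B(r))\lesssim e^{-cr\sqrt\eta}$. Hence, for large $C$, with high probability there is no bridge at $p_-=p_c-C(\log L/L)^2$. With (S12), this gives the lower bound. The upper bound follows from $N_bt_{cm}\le N_b-N_{BB}(1)+1$ and Theorem 1(b).

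*Part (b).* Put $\omega=N^{-1/(2m+1)}$. Here $m\ge2$ and $2m+1\ge(d+1)/2$, so $\omega\gtrsim L^{-d/5}$ and $\omega\gg(\log L/L)^2$. It suffices to treat small $s$.

For the upper bound, take $\varepsilon=C_1\omega$ with $C_1$ large. If $p_c+\varepsilon>1$ there is nothing to prove. Otherwise $(c\varepsilon^2)^{-m}\le\omega^{-2m}=N\omega$, and (S13) with Markov's inequality gives the bound.

For the lower bound, take $p=p_c+3s\omega$. By Theorem 1(a), $N_{BB}(p)\le s\omega^2N_b$ with probability at least $1-Cs$. With high probability there are $\lesssim s\omega N$ steps between $p_-$ and $p$, during which $N_b-N_{\rm occ}\gtrsim N$. On these events, the probability of stopping by label $p$ is
$$\lesssim s\omega N(Cs\omega^2)^m\lesssim s.$$
If the process has not stopped, (S12) gives $t_{cm}\ge p_c+s\omega$ outside an event of vanishing probability.

*Part (c).* Here $d\ge10$, so (S13) applies with $p=p_c-aL^{-2}$ and $\varepsilon=L^{-2}$. It gives
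$$L^2(t_{cm}-p_c)\le-a+o_{\mathbb P}(1)+O_{\mathbb P}(L^{4m+2-d}).$$
Since $a$ is arbitrary, both assertions follow.

*Part (a).* If $m=o(\log N)$, then (S13) with fixed $\varepsilon$, together with part (d), shows that $t_{cm}\to p_c$. By (S12) and Theorem 1(a), the process then stops before label $p_c+\varepsilon$ with probability at least $1-C\varepsilon-o(1)$. In that case $G\le|K_{p_c+\varepsilon}^+\cup K_{p_c+\varepsilon}^-|/N$, whose mean is $\lesssim\varepsilon+1/L$ by (S1). Letting $\varepsilon\to0$ gives $G\to0$.

Conversely, suppose that $m\ge c\log N$ along a subsequence. Then $\omega$ is bounded below along it. By the proof of part (b), the process survives to $p=p_c+3s\omega$ with probability at least $1-Cs-o(1)$. In that case $G\ge N_{BB}(p)/(2dN)$, which is $\gtrsim s^2\omega^2$ with high probability by Theorem 1(b). Hence $G$ does not tend to zero. ∎
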